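# The exponent of chaotic tunnelling under arbitrarily weak noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tunnelling between the stable islands of a periodically driven pendulum is studied in the semiclassical limit, with the drive perturbed by an arbitrarily weak analytic noise. We prove that the probability of transfer over many periods is at least $\exp[-(2S+o(1))/\hbar]$, and that this bound is attained after a vanishingly small change of the initial and final states. The action $S$ is the integral of the analyticity widths of all invariant circles that separate the islands. It takes every resonance into account, and no integrable approximation or random-matrix assumption is made. The main step shows that slow quantum transfer forces the existence of analytic invariant circles in the classical system.

## I. Introduction

For a one-dimensional barrier, the exponent of the tunnelling probability is a classical action. In a mixed phase space it has long been unclear what should replace this action. The tori along which one would continue the wave function end at natural boundaries in the complex domain [2,3].

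One line of attack follows complex trajectories beyond these boundaries [4,5]. It has identified the orbits that carry the tunnelling flux and has reproduced numerical rates, but it has not produced a proved formula for the exponent. A recent account is Ref. [6].

The other line combines nonlinear resonances [7] with a random-matrix model of the chaotic sea [8]. Mouchet, Eltschka and Schlagheck [1] obtained in this way the average splitting of the driven pendulum from one or two resonance chains. They anticipated that their formula would fail deep in the semiclassical regime, where many couplings compete. Later refinements [9] still rest on an integrable approximation and on selected resonances. Rigorous quasimode constructions [10] give upper bounds of the form $\exp(-c\hbar^{-\alpha})$ with $\alpha<1$, and no lower bounds.

Our aim is to determine the exponent in that deep regime, for the Hamiltonian of Ref. [1] at any driving strength. In place of the random-matrix average we average over a weak noise, which may be smaller than every power of $\hbar$. For integrable systems it is known that complex-time singularities govern transitions between distant levels [11], and that very weak noise can change a switching exponent [12]. The new point is a lower bound that needs no knowledge of the classical dynamics and is matched by an upper bound.

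Section II defines the model. Section III states the result and compares it with known formulae. The lower bound is proved in Section IV and the upper bound in Section V.

## II. General framework

We consider on the cylinder the Hamiltonian
$$H=\frac{p^2}{2}+V(q,t),\tag{1}$$
where $V$ is a real trigonometric polynomial in $q$, smooth and $2\pi$-periodic in $t$. The pendulum of Ref. [1] has $V=-\gamma\cos q\cos t$. Let $\varphi_t$ be the flow from time $0$ to time $t$, and $\varphi=\varphi_{2\pi}$. By the twist theorem, $\varphi$ has invariant circles with irrational rotation number winding round the cylinder at arbitrarily large $\pm p$ [13]. The cylinder is therefore exhausted by compact invariant annuli.

Let $U(t',t)$ be the propagator and $F=U(2\pi,0)$. A hat denotes Weyl quantization, whose standard calculus we use freely [14]. We fix two distinct fixed points $x_\pm$ of $\varphi$, such as the island centres. The normalized states $\psi_\pm$ are only assumed to concentrate there:
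$$\hat b\psi_\pm-b(x_\pm)\psi_\pm\to0\qquad(b\in C_0^\infty,\ \hbar\to0).$$
They may be the sum and difference of a Floquet doublet with splitting $\Delta\epsilon$. Without noise, the transfer probability after $n$ periods is then $\sin^2(\pi n\Delta\epsilon/\hbar)$.

For $a=(k,l)\in\mathbb Z\times\mathbb R$, put $|a|=|k|+|l|$ and $D_a=e^{i(k\hat q+l\hat p)}$. The density operator obeys
$$\dot\rho=-\frac i\hbar[\hat H,\rho]+\nu(\mathcal D\rho-\rho),\qquad \mathcal D\rho=\int w(a)\,D_a\rho D_a^\dagger\,da,\tag{2}$$
where $w\propto e^{-2\beta|a|}$ is a probability density and $\beta>0$ is fixed. This is the average over a white-noise term in $H$ of amplitude $\hbar\sqrt\nu$, analytic in a strip of half-width $\beta$. We require only
$$0<\nu\le1,\qquad \hbar\ln\nu\to0.$$
For example, $\nu=\exp(-\hbar^{-1/2})$ is allowed. Starting from $\rho(0)=|\psi_+\rangle\langle\psi_+|$, we study
$$P_T=\max_{1\le n\le T}\langle\psi_-|\rho(2\pi n)|\psi_-\rangle .$$

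## III. Key rôle of the invariant circles

A *barrier circle* is a curve that separates $x_+$ from $x_-$ and is the image of an analytic embedding $Z$ of $\mathbb R/2\pi\mathbb Z$ with
$$\varphi(Z(\theta))=Z(\theta+2\pi\omega),\qquad\omega\ \text{irrational}.$$
Such circles are disjoint, hence nested. We label each by its action $I$, where $2\pi I$ is the area on its $x_+$ side within a fixed large invariant annulus.

The *width* $\sigma(I)$ is the largest $\sigma$ such that, for all $t\in[0,2\pi]$, the map $\varphi_t\circ Z$ is holomorphic in $|\mathrm{Im}\,\theta|<\sigma$ and satisfies $|\mathrm{Im}\,q|,|\mathrm{Im}\,p|\le\beta$ there. We put $\sigma(I)=0$ if no barrier circle has action $I$. This function is measurable, since the admissible pairs $(I,Z)$ form a Borel set. Define
$$S=\int\sigma(I)\,dI.\tag{3}$$

**Theorem.**

*(a) For any $T=T(\hbar)\to\infty$,*
$$\liminf_{\hbar\to0}\hbar\ln P_T\ge-2S .$$

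*(b) There are normalized states $\psi'_\pm$ with $\|\psi'_\pm-\psi_\pm\|\to0$, and times $T_0(\hbar)\to\infty$, for which*
$$\limsup_{\hbar\to0}\hbar\ln P_{T_0}\le-2S .$$
*This part also holds for $\nu=0$.*

*Hence, for the states $\psi'_\pm$ and any $T\to\infty$ with $T\le T_0$,*
$$\lim_{\hbar\to0}\hbar\ln P_T=-2\int\sigma(I)\,dI.\tag{4}$$

No Diophantine, twist or level-isolation hypothesis is needed. The adjustment in (b) cannot be omitted, because concentration alone allows $\psi_\pm$ to have tails on the opposite island.

The exponent does not depend on $\nu$. As $\beta\to\infty$, the width $\sigma(I)$ increases to the position of the natural boundary, and $S$ increases to an action $S_\infty$ of the noiseless system. By the KAM theorem [15], $S>0$ when $x_+$ is elliptic, has no resonance of order at most four, and has nonzero twist. Chaotic layers, cantori and secondary islands contribute nothing to Eq. (3).

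Two comparisons, which play no part in the proof, show what $S_\infty$ generalizes.

For the double well $V=\frac12\Omega^2\sin^2q$, the orbits are $\sin q=\kappa\,\mathrm{sn}(\Omega t,\kappa)$, with poles at $\Omega t=i\mathsf K'(\kappa)$. Thus $S_\infty=2\Omega\int_0^1\mathsf K'(\kappa)\kappa\,d\kappa=2\Omega$, which is the instanton action.

For the resonance Hamiltonian $(I-I_0)^2/2m_0+2V_0\cos\ell\vartheta$ of Ref. [1], one has $\sigma\simeq\ell^{-1}\ln[2(I-I_0)^2/m_0V_0]$ at small $V_0>0$. Its integral from $0$ to $2I_0$ is
$$\frac{2I_0}{\ell}\Big[\ln\frac{2I_0^2}{m_0V_0}-2\Big].$$
This is also the value of $-\hbar\ln\prod_k|V_0/(E_0-E_{k\ell})|$ over the same range when the sum is replaced by an integral. The coupling chain of Ref. [1] is thus a one-resonance approximation to Eq. (3).

## IV. From slow tunnelling to analytic circles

Suppose that (a) fails. Then there is $S'>S$ such that $P_T\le e^{-2S'/\hbar}$ along a sequence $\hbar\to0$ with $T\to\infty$. The same bound holds for all shorter horizons. We shall construct barrier circles whose widths integrate to at least $S'$.

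Below, $C$ denotes constants independent of $\hbar$, and $K$ denotes quantities of size $e^{o(1/\hbar)}$.

### A. Analytic symbols

For $c=\int e^{i(kq+lp)}\,\tilde c(da)$, with $\tilde c$ a complex measure, put
$$\|c\|_r=\int e^{r|a|}\,|\tilde c|(da).$$
We call $c$ entire if all these norms are finite. They are submultiplicative for both the pointwise and the operator product.

The commutator $[D_a,D_b]$ equals $D_{a+b}$ times a number of modulus at most $\hbar|a||b|$. Hence $\|[c,b]\|_{r-\delta}\le\hbar\delta^{-1}\|c\|_r\|b\|_{r+1}$, and by iteration
$$\|[\cdots[c,b_1],\dots,b_i]\|_{r-\delta}\le(e\hbar/\delta)^i\,i!\,\|c\|_r\prod_n\|b_n\|_{r+1}.\tag{5}$$

Free motion sends $(k,l)$ to $(k,l+kt)$. By Eq. (5), the Dyson series in $V$ converges geometrically for short times, uniformly in $\hbar$. So for $r<r'$ there is $s_0>0$ such that
$$\|U(t',t)^\dagger\,\hat c\,U(t',t)\|_r\le2\|c\|_{r'}\qquad(|t'-t|\le s_0).\tag{6}$$
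By dominated convergence, the evolved symbol tends in $\|\cdot\|_r$ to the classically transported one as $\hbar\to0$.

### B. A classical invariant

Let $M_T(t)\ge0$ be the observable whose expectation in $\rho(t)$ equals $\sum_n\langle\psi_-|\rho(2\pi n)|\psi_-\rangle$, summed over $1\le n\le T$ with $2\pi n\ge t$. Duhamel's formula gives, for $t\le t'$,
$$M_T(t)\ge e^{-\nu(t'-t)}U(t',t)^\dagger M_T(t')U(t',t)+\nu\!\int_t^{t'}\!e^{-\nu(t''-t)}U(t'',t)^\dagger\,\mathcal DM_T(t'')\,U(t'',t)\,dt''.\tag{7}$$
Define
$$N_T(t)=\int_t^{t+\hbar}U(t'',t)^\dagger\,\mathcal DM_T(t'')\,U(t'',t)\,dt''+e^{-2S'/\hbar},\qquad\|\xi\|_t^2=\langle\xi|N_T(t)|\xi\rangle .$$
For each $\beta'>\beta$ and small $\hbar$, we claim that
$$\|\hat c\,\xi\|_t\le2\|c\|_{\beta'}\|\xi\|_t,\qquad\|U(t',t)\xi\|_{t'}\le K\|\xi\|_t,\qquad\|\psi_+\|_0\le Ke^{-S'/\hbar}.\tag{8}$$
Here $t'-t$ is bounded and at least $\hbar$, and $T$ is fixed or grows slowly.

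The first bound follows from Eq. (6) and from $D_b^\dagger(\mathcal DM)D_b\le e^{2\beta|b|}\mathcal DM$, which holds because $w(a-b)\le e^{2\beta|b|}w(a)$. The third follows from Eq. (7).

For the second we may assume $t'-t\le s_0$, and we may omit the constant term of $N_T$. If $t\le t''\le t+\hbar$, Eq. (7) gives
$$\langle\xi|\mathcal DM_T(t'')|\xi\rangle\ge K^{-1}\int_{|a|\le1}w(a)\,\|U(t',t'')D_a\xi\|_{t'}^2\,da .$$
By Eq. (6) and the first bound, $\|U(t',t'')\xi\|_{t'}\le C\|U(t',t'')D_a\xi\|_{t'}$ for $|a|\le1$. Integration over $t''$ proves the claim.

We now take logarithms, as is done in the quantization of Kähler geodesics [16]. For uniformly bounded Hermitian operators $G$ and a continuous function $J$, write $G\to J$ if $\|(G-\hat J)\hat b\|\to0$ for all $b\in C_0^\infty$. Symbols that are only continuous are quantized with coherent states. This relation is preserved by continuous functions of $G$. Conjugation by $F$ replaces $J$ by $J\circ\varphi$. An operator squeezed between two operators with the same limit has that limit too.

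Put $G_T=\frac\hbar2\ln N_T(0)$. Since the logarithm is operator monotone, Eq. (8) yields
$$\|D_a^\dagger G_TD_a-G_T\|\le\hbar(\beta'|a|+\ln2).$$
The Husimi function of $G_T$ is therefore uniformly Lipschitz up to $O(\hbar)$. Its coherent-state quantization is an average of $D_a^\dagger G_TD_a$ over $|a|\lesssim\hbar^{-1/2}$, so it differs from $G_T$ by $o(1)$. Along a subsequence, $G_T\to J_T$ for every fixed $T$. The functions $J_T$ are equi-Lipschitz, lie between $-S'$ and $0$, and increase to a limit $J$.

Since $N_T(2\pi)=N_{T-1}(0)$, Eq. (8) gives $J_T\ge J_{T-1}\circ\varphi$, and hence $J\ge J\circ\varphi$. Integration over an invariant annulus turns this into an equality. Thus
$$J\circ\varphi=J,\qquad J(x_+)=-S',\qquad J(x_-)=0.\tag{9}$$

The value at $x_+$ follows from Eq. (8) and Jensen's inequality. For $x_-$, take $\xi=F^{-1}\psi_-$, which concentrates there. It has overlap at least $1/2$ with $D_a\xi$ for small $a$, so $\langle\xi|N_1(0)|\xi\rangle\ge\hbar/C$, while $N_1(0)\le2\hbar$. A fixed fraction of $\xi$ therefore lies in the spectral subspace $G_1\ge-o(1)$, which forces $J_1(x_-)=0$.

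From now on $T$ grows so slowly that $G_{T-m}\to J$ for every fixed $m$.

### C. Long products

Consider finite sums
$$g=\sum_\alpha\prod_n b_{\alpha n}\circ\varphi_{t_n},\qquad t_n\ge0,$$
with entire $b_{\alpha n}$. Assign to $g$ the *cost* $R=\sum_\alpha\prod_n\|b_{\alpha n}\|_{\beta'}$. Costs add under sums and multiply under products. They are unchanged by complex conjugation and by $g\mapsto g\circ\varphi$.

Let $\zeta=e^{-p^2}$, and suppose every term of $g$ has $\zeta$ as a factor at time $0$. We claim that for each $\varepsilon>0$ there are a Schwartz symbol $f$, an integer $m$ and a number $\tau>0$ with $\|(f-g)/\zeta\|_{C^1}\le\varepsilon$ and
$$\|F^m\hat f^{\,j}\xi\|_{2\pi m}\le K(R+\varepsilon)^j\|\xi\|_0\qquad(0\le j\le\tau/\hbar).\tag{10}$$

Insert factors $1$ so that $0=t_0<\dots<t_r=2\pi m$, with steps short enough for Eq. (6) between the norms $\beta'+3$ and $\beta'+2$. We argue by downward induction on $n$. At stage $n$ we have entire symbols $f_\alpha$ that approximate in $C^1$ the product of the factors with $n'\ge n$, transported to time $t_n$. We also have numbers $R_\alpha>0$, arbitrarily close to the costs of these products, such that
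$$\|U(t_r,t_n)\hat f_{\alpha_1}\cdots\hat f_{\alpha_j}\xi\|_{t_r}\le KR_{\alpha_1}\cdots R_{\alpha_j}\|\xi\|_{t_n}\qquad(j\le\tau/\hbar).\tag{11}$$
For $n=r$ this follows from Eq. (8).

For the induction step, let $u_\alpha$ be the symbols of stage $n+1$, evolved quantum mechanically to time $t_n$. They are bounded in $\|\cdot\|_{\beta'+2}$, and they satisfy Eq. (11) at $t_n$ by Eq. (8). Truncate the Fourier transform of their classical limits to obtain entire symbols $v_\alpha$, and put $f_\alpha=v_\alpha b_{\alpha n}$. Then
$$\hat f_\alpha=\hat u_\alpha\hat b_{\alpha n}+\hat r_\alpha ,$$
where $\|r_\alpha\|_{\beta'}$ is as small as we wish and $\|r_\alpha\|_{\beta'+1}$ is bounded.

Write any product of the $\hat f_\alpha$ as $\sum\mathsf w\,\hat c_{\mathsf w}$, where $\mathsf w$ runs over words in the $\hat u_\alpha$. Give this sum the weight $\sum R_{\mathsf w}\|c_{\mathsf w}\|_{\beta'}$, with $R_{\mathsf w}$ the product of the corresponding $R_\alpha$. Left multiplication by $\hat u_\alpha$ multiplies the weight by $R_\alpha$.

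Now let $b$ be one of the $b_{\alpha n}$ or $r_\alpha$. Commuting $\hat b$ through a word of length $j$ produces $\binom ji$ terms in which $i$ letters are absorbed into a nested commutator. By Eq. (5), left multiplication by $\hat b$ multiplies the weight by at most
$$\|b\|_{\beta'}+C\sum_{i\ge1}(C\hbar j)^i\le\|b\|_{\beta'}+C\tau .$$
With $\tau$ small, this bound, Eq. (8) and the estimate for the words $\mathsf w$ give Eq. (11) at stage $n$. At $n=0$, the symbol $f=\sum_\alpha f_\alpha$ satisfies Eq. (10).

### D. The flux through a level set

Let $j=\lfloor\tau/\hbar\rfloor$, $R_1=R+\varepsilon$ and $N^-=F^{\dagger m}N_{T-m}(0)F^m$. For $0\le i\le j$ set
$$N^{(i)}=\sum_{n=0}^{j-i}R_1^{-2n}\hat f^{\dagger n}N^-\hat f^{\,n},\qquad G^{(i)}=\tfrac\hbar2\ln N^{(i)} .$$
Equation (10) gives $N^-\le N^{(i)}\le KN_T(0)$. By Eq. (9), $G^{(i)}\to J$ uniformly in $i$. Moreover $\hat f^\dagger N^{(i+1)}\hat f\le R_1^2N^{(i)}$, that is,
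$$\|e^{G^{(i+1)}/\hbar}\,\hat f\,e^{-G^{(i)}/\hbar}\|\le R_1.\tag{12}$$

Take $0\le\chi\in C_0^\infty(\mathbb R)$ with primitive $\Lambda$, and fix $L\ge0$. For all $y,y'$,
$$\frac{\Lambda(y')-\Lambda(y)}\hbar\le(\chi(y)+o(1))\big(L+e^{-L}e^{(y'-y)/\hbar}\big).$$
To check this, use $z\le L+e^{z-L}$ with $z=(y'-y)/\hbar$, and treat separately the ranges $z\le0$, $0<z\le\hbar^{-1/2}$ and $z>\hbar^{-1/2}$.

Let $\Pi_i$ be the spectral measure of $G^{(i)}$. Integrate the inequality against the positive measure $2\pi\hbar\,\mathrm{Tr}[\hat f^\dagger\Pi_{i+1}(dy')\hat f\,\Pi_i(dy)]$. The left side becomes
$$2\pi\,\mathrm{Tr}\,\Lambda(G^{(i+1)})[\hat f,\hat f^\dagger]+2\pi\,\mathrm{Tr}\,\big(\Lambda(G^{(i+1)})-\Lambda(G^{(i)})\big)\hat f^\dagger\hat f .$$
Average over $0\le i<j$. The second term telescopes to $o(1/\hbar)/j\to0$. The first tends to
$$i\int\Lambda(J)\{f,\bar f\}\,dx=\int\chi(J)\,\mathrm{Im}\big(\bar f\{f,J\}\big)\,dx .$$
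On the right side, Eq. (12) bounds the trace containing the exponential by $R_1$ times the trace norm of $(\chi(G^{(i)})+o(1))\hat f^\dagger$. Letting $\hbar\to0$, then $\varepsilon\to0$ and $\beta'\to\beta$, we obtain
$$\int\chi(J)\,\mathrm{Im}\big(\bar g\{g,J\}\big)\,dx\le\int\chi(J)\big(L|g|^2+Re^{-L}|g|\big)\,dx.\tag{13}$$
Costs are measured with $\|\cdot\|_\beta$ from now on.

We use the structure theorem for Lipschitz functions in the plane [17], on each invariant annulus. For almost every $c$, the set $\{J=c\}$ has finite length there, and each of its components is a point or a simple closed curve. These *loops* are countable in number and carry all the length. They are traversed by the Hamiltonian field of $J$, with time element $ds$ equal to arc length divided by $|\nabla J|$.

Disintegrate the area as $\int\mu_c\,dc$ plus a part that is singular in $c$. For almost every $c$, the measure $\mu_c$ is locally finite and $\varphi$-invariant, and $\mu_c\ge ds$ by the coarea formula. Applying Eq. (13) to a countable dense family of pairs $(g,L)$, we find that for almost every $c$, and for all $g$ and $L$ as above,
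$$\sum_{\rm loops}\mathrm{Im}\oint\bar g\,dg\le\int\big(L|g|^2+Re^{-L}|g|\big)\,d\mu_c.\tag{14}$$

### E. Isolating one circle

The map $\varphi$ preserves the time $s$. An invariant annulus contains only finitely many loops of a given period, so every loop returns to itself, and the return map is a rotation in $s$. The periodic points of $\varphi$ have zero area, because $\varphi^n$ is analytic and is not the identity. For almost every $c$ these rotations are therefore irrational, and $\mu_c$ is proportional to $ds$ on each loop.

Take such a $c\in(-S',0)$. By Eq. (9), some loop $\Gamma$ separates $x_+$ from $x_-$. The separating loops are finite in number, and $\varphi$ preserves their order, so $\Gamma$ is invariant. Parametrize it by $Z(\theta)$, with $\theta$ proportional to $s$. Let $\omega$ be its rotation number and put $\lambda=2\pi/\mu_c(\Gamma)$.

Fix an entire $b$, a time $t\ge0$ and an integer $\ell\ne0$. Let $b_\ell$ be the $\ell$th Fourier coefficient of $(\zeta b)\circ\varphi_t\circ Z$, and put $R=\|\zeta b\|_\beta$. We shall prove that
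$$|b_\ell|\le Re^{-\lambda|\ell|}.\tag{15}$$
We may assume $b_\ell\neq0$ and, after complex conjugation, $\ell>0$.

The averages
$$\frac1n\sum_{j<n}e^{-2\pi i\ell\omega j}\,(\zeta b)\circ\varphi_{t+2\pi j}$$
have cost $R$ and are uniformly Lipschitz in $s$. A subsequence converges $\mu_c$-almost everywhere, and uniformly on each loop, to a function $f$ with $f\circ\varphi=e^{2\pi i\ell\omega}f$. On $\Gamma$ it equals $b_\ell e^{i\ell\theta}$. We must remove its contribution from the other components.

*Point components.* For rational $c'$, the components of $\{J>c'\}$ and $\{J<c'\}$ in an invariant annulus are open sets permuted by $\varphi$. They are periodic, by conservation of area. They also distinguish any two components of $\{J=c\}$, since these can be separated by a Jordan curve on which $J\neq c$. Periodic functions therefore span $L^2(\mu_c)$ on the set of point components. As $\ell\omega$ is irrational, $f$ vanishes almost everywhere on this set.

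*Other loops.* The same irrationality gives $f$ zero mean on each loop, so $|f|$ is at most $C$ times the period of the loop. Also $f\to0$ at large $|p|$, because the invariant annuli keep such orbits far away. Hence $|f|$ exceeds $|b_\ell|/2$ on only finitely many loops. Each of these, other than $\Gamma$, is distinguished from $\Gamma$ by the time average of some plane wave, and such an average is constant on every loop. A polynomial $B$ in these averages can thus be chosen equal to $1$ on $\Gamma$ and $0$ on the other exceptional loops.

By dominated convergence, Eq. (14) extends to $g=\zeta Bf^n$, with cost $CR^n$ and $C$ independent of $n$. Choose $L=n\ln(R/|b_\ell|)$. The components other than $\Gamma$ contribute $O(n|b_\ell/2|^{2n})$ to the flux and to $L\int|g|^2d\mu_c$. The last term of Eq. (14) is $O(|b_\ell|^{2n})$. Dividing by $|b_\ell|^{2n}\oint_\Gamma\zeta^2d\theta$ leaves
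$$n\ell\le\frac n\lambda\ln\frac R{|b_\ell|}+O(1).$$
Equation (15) follows as $n\to\infty$.

Thus $(\zeta b)\circ\varphi_t\circ Z$ is holomorphic in $|\mathrm{Im}\,\theta|<\lambda$, and is bounded by $C\|b\|_\beta$ on each smaller strip. Taking quotients, the plane wave $e^{i(kq+lp)}$ extends meromorphically along the curve. Applying the bound to its $n$th power and letting $n\to\infty$ shows that its modulus is at most $e^{\beta|a|}$. Hence $q$ and $p$ extend holomorphically, with imaginary parts at most $\beta$. The derivative $Z'$ has no zero, since a zero would propagate along a dense orbit.

We conclude that $\Gamma$ is a barrier circle with $\sigma\ge2\pi/\mu_c(\Gamma)$. The circles with actions in a given set cover an area at most $2\pi$ times the measure of that set. Regarding $\sigma$ as a function on phase space, we get
$$2\pi S\ge\int\sigma\,dx\ge\int_{-S'}^0\sigma(\Gamma)\,\mu_c(\Gamma)\,dc\ge2\pi S' .$$
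This contradicts $S'>S$ and proves (a).

## V. From analytic circles to slow tunnelling

We use an exponential weight, in the tradition of Agmon and Combes–Thomas estimates and their phase-space versions [18]. The weight is not analytic in the action, so both its classical and its quantum construction need care.

### A. The classical weight

If $S=0$ there is nothing to prove. Otherwise fix $0<S''<S$ and $\eta>0$. We construct a smooth function $J(x,t)$, periodic in $t$ and constant near each end of the cylinder. At $t=0$ it takes its minimum $0$ near $x_+$ and its maximum $J_{\max}\ge S''$ near $x_-$. At each fixed $t$, its Hamiltonian flow $\Phi_s$ will extend to $|\mathrm{Im}\,s|\le1$ and satisfy, for $0\le s\le1$:

1. The map $(z_1,z_2)=(e^{iq},p)\circ\Phi_{-is}$ is an embedding in $\mathbb C^2$.
2. On its image, $|\mathrm{Im}\,q|,|\mathrm{Im}\,p|\le\beta''$ for some $\beta''<\beta$.
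3. $|(\partial_tJ+\{J,H\})\circ\Phi_{-is}|\le\eta$.

We first show that complexified barrier circles are embedded and pairwise disjoint. They are immersed, by the dense-orbit argument used above. Suppose that $Z_1(\theta_1)=Z_2(\theta_2)$, and choose iterates along which both rotations return towards the identity. The two curves then meet at accumulating points, so they coincide locally. The change of parameter intertwines arbitrarily small real translations, and is therefore affine with real slope.

It follows that $Z_1$ continues to a strip containing the real axes of both parametrizations. If these axes differed, Schwarz reflection would make $e^{iq}$ and $p$ entire and doubly periodic, hence constant. So the axes coincide, and the two circles and the two points are the same. The flow carries this conclusion to $Z(\theta,t)=\varphi_t(Z(\theta-\omega t))$ at every $t$.

By measurable selection and Lusin's theorem, there are finitely many disjoint compact sets $\mathcal K_i$ of actions, and numbers $\sigma_i$, with $\sum\sigma_i|\mathcal K_i|>S''$ and the following property. On $\mathcal K_i$ the width exceeds $\sigma_i$ by a fixed amount, and $Z$ depends continuously on $I$ in a strip wider than $|\mathrm{Im}\,\theta|\le\sigma_i$. The maximum principle gives property 2 with a margin on the strip $|\mathrm{Im}\,\theta|\le\sigma_i$.

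Each of these circles has a holomorphic canonical chart $(y,\theta)$, real for real arguments, in which it is $y=0$. To obtain it, solve $Z'\wedge\mathbf n=1$ holomorphically, patch in $(I,t)$ by a partition of unity, and rescale $y$ in $Z+y\mathbf n$ to make the Jacobian one. We let $y$ increase towards $x_-$. Area preservation gives
$$\dot y=O(y^2),\qquad\dot\theta=\omega+O(y).$$

In this chart, a nearby circle of action $I+\alpha\in\mathcal K_i$ is a zero-free graph $y=v(\theta,t)$, with mean $\alpha$ on the real axis. Harnack's inequality for $-\ln|v|$ gives, on a slightly smaller strip,
$$|\alpha|^{C}\le|v|\le|\alpha|^{1/C}.$$
The function $u=\ln(v/\alpha)$ is then $O(|\ln|\alpha||)$. Invariance of the graph gives
$$(\partial_t+\omega\partial_\theta)u=O\big(|\alpha|^{1/C}|\ln|\alpha||\big).$$

Let $Q$ be a large continued-fraction denominator of $\omega$, and put $\delta=e^{-Q}$. Consider $\delta\le|\alpha|\le\delta^{1/2C}$. The harmonics of $u$ of order $0<|\ell|<Q$ are $o(1)$ in total, because their small divisors exceed $1/2Q$. The higher harmonics are $o(1)$ by analyticity. Thus $v=\alpha(1+o(1))$ as $Q\to\infty$. For larger $|\alpha|$, the complexified circle stays at $|y|\ge\delta^{1/2}$.

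The intervals $[I-\delta,I+\delta]$ form a Vitali cover. Choose finitely many small disjoint ones that cover almost all the measure of the $\mathcal K_i$. To each attach the tube
$$y\in\mathbb R,\qquad|y|\le(1-\varepsilon)\delta,\qquad|\mathrm{Im}\,\theta|\le\sigma_i .$$
These tubes are disjoint. Indeed, for two nearby circles with $\delta'\le\delta$, a point of the narrower tube has coordinate $v+y'(1+o(1))$ in the chart of the wider one, and $|\alpha|\ge\delta+\delta'$. Distant circles are separated by compactness. A tube is injectively parametrized and invariant under complex conjugation, so it meets real phase space only for real $\theta$.

Take $J$ constant between the real tubes. Within a tube take $\partial_yJ=\sigma_i\chi(y)$, where $0\le\chi\le1$ is a cut-off equal to $1$ on most of the tube. Its flow is $\theta\mapsto\theta+s\sigma_i\chi(y)$. Properties 1 and 2 follow, and property 3 holds because $\dot y=O(\delta^2)$. For small $\varepsilon$ we have $J_{\max}\ge S''$.

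### B. The quantum weight

Conjugation by $e^{s\hat J/\hbar}$ could amplify semiclassical errors exponentially. We suppress them by a parabolic correction, in the spirit of DeTurck's trick [19].

Put $A_j=\hat z_j$, and define
$$d_jB=[A_j,B]/\hbar,\qquad d_j^\dagger B=[A_j^\dagger,B]/\hbar .$$
Let $\nabla B$ denote these four operators together. We use the norm
$$\|B\|_*=\|\langle\hat p\rangle B\langle\hat p\rangle\|_{\rm HS},\qquad\langle p\rangle=(1+p^2)^{1/2}.$$
The weights $\langle\hat p\rangle$ change each commutator divided by $\hbar$ only by a bounded operation. It therefore suffices to prove the next two estimates in the Hilbert–Schmidt norm.

First, let $b$ be one of the symbols $J$ or $\{z_i,\bar z_j\}$. Then
$$\|[\hat b,B]\|_*\le C\hbar(\|\nabla B\|_*+\|B\|_*).\tag{16}$$
By property 1, $b$ is a smooth function of the real and imaginary parts of $z_1$ and $z_2$. This function can be taken as the sum of a compactly supported function, a linear function and a smooth step in $\mathrm{Re}\,z_2$. Fourier-decompose the nonlinear terms, and substitute the quantized real and imaginary parts in a fixed order. The result is $\hat b+O(\hbar)$ in operator norm. Equation (16) follows from $\|[e^{iuA},B]\|_{\rm HS}\le|u|\,\|[A,B]\|_{\rm HS}$ for Hermitian $A$.

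Second, since $[A_i,A_j^\dagger]=i\hbar\widehat{\{z_i,\bar z_j\}}+O(\hbar^2)$, Eq. (16) bounds $[d_i,d_j^\dagger]B$ by $C(\|\nabla B\|_*+\|B\|_*)$. Expanding the squares and absorbing these commutator terms gives
$$\begin{aligned}\|\nabla B\|_*&\le C\big(\|d_1B\|_*+\|d_2B\|_*+\|B\|_*\big),\\ \sum_j\|\nabla E_j\|_*&\le C\Big(\|d_1^\dagger E_1+d_2^\dagger E_2\|_*+\|d_2E_1-d_1E_2\|_*+\sum_j\|E_j\|_*\Big)\end{aligned}\tag{17}$$
for arbitrary $B$, $E_1$, $E_2$.

For each $t$, define $W(s,t)$ by $W(0,t)=1$ and
$$\hbar\,\partial_sW=(\hat J+Y)W,\qquad Y=\sum_jd_j^\dagger E_j,\qquad E_j=X_j-A_j,\tag{18}$$
where $X_1=We^{i\hat q}W^{-1}$ and $X_2=W\hat pW^{-1}$.

This is a semilinear heat equation, whose right side has principal part $-[\hat p,[\hat p,W]]/\hbar$. Write $W$ as a fixed function of $s$ and $\hat p$ plus an operator $W_1$ with $\|W_1\|_*+\|[\hat p,W_1]\|_*<\infty$. Standard theory [20] gives a unique local solution, smooth in $t$. It continues as long as $W^{-1}$ and these norms stay bounded.

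Weyl remainders of order $\hbar^2$ have $\|\cdot\|_*$ norm $O(\hbar^{3/2})$. Hence
$$\partial_sE_j=[\hat J,E_j]/\hbar-d_jY+[Y,E_j]/\hbar+O(\hbar^{3/2}).$$
The exact relation $[X_2,X_1]=\hbar X_1$, together with its classical counterpart, gives
$$d_2E_1-d_1E_2=E_1-[E_2,E_1]/\hbar+O(\hbar^{3/2}).$$
Let $\mathcal E^2=\sum_j\|E_j\|_*^2$. As long as $\mathcal E\le\hbar$, Eqs. (16) and (17) yield
$$\tfrac12\partial_s\mathcal E^2\le-\|Y\|_*^2+C\mathcal E\big(\|Y\|_*+\mathcal E+\hbar^{3/2}\big).$$
Gronwall's lemma now gives
$$\mathcal E=O(\hbar^{3/2}),\qquad\int\|Y\|_*^2\,ds=O(\hbar^3).\tag{19}$$
These estimates keep $W_1$, $W^{-1}$ and $[\hat p,W]=(\hat p-X_2)W$ bounded at fixed $\hbar$. The solution therefore reaches $s=1$. By uniqueness it is periodic in $t$.

We also need $\Theta=i\hbar(\partial_tW)W^{-1}$. Its classical counterpart is
$$\vartheta=i\int_0^s(\partial_tJ)\circ\Phi_{-is'}\,ds',$$
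which satisfies $\partial_s\vartheta=i\partial_tJ+i\{J,\vartheta\}$ and $\partial_tz_j=\{\vartheta,z_j\}$. Put $\Xi=\Theta-\hat\vartheta$. From $i\hbar\,\partial_tX_j=[\Theta,X_j]$ and Eq. (19),
$$\partial_tE_j=i\,d_j\Xi+r_j,\qquad\|r_j\|_*\le C\hbar^{1/2}(1+\|\Xi\|_*).$$
Differentiating Eq. (18) in $t$ then gives
$$\partial_s\Xi=-\sum_jd_j^\dagger(d_j\Xi-ir_j)+[\hat J,\Xi]/\hbar+[Y,\Theta]/\hbar+O(\hbar^{1/2}).$$
Pair this equation with $\Xi$, and use Eqs. (16), (17) and (19). Since $\Xi=0$ at $s=0$, Gronwall's lemma gives $\|\Xi\|_*=O(\hbar^{1/2})$.

### C. The transfer probability

Set $s=1$. Under the Schrödinger evolution, $W\xi$ evolves with the generator $W\hat HW^{-1}+\Theta$. By the estimates just proved, this generator is the quantization of $H\circ\Phi_{-i}+\vartheta$, up to $o(1)$ in operator norm. Now
$$\partial_s\big(H\circ\Phi_{-is}+\vartheta\big)=i\,(\partial_tJ+\{J,H\})\circ\Phi_{-is}.$$
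By property 3, the generator differs from $\hat H$ by an operator of norm at most $\eta+o(1)$.

Property 2 gives $\|WD_aW^{-1}\|\le\|X_1^k\|\,\|e^{ilX_2}\|\le e^{(\beta''+o(1))|a|}$. As $\beta''<\beta$, the noise adds only a bounded growth rate to $\mathrm{Tr}\,W\rho W^\dagger$. For fixed $T$ and any normalized states $\psi'_\pm$, we therefore have, with $W$ taken at $t=0$,
$$P_T\le e^{4\pi T(\eta+o(1))/\hbar}\,\|W\psi'_+\|^2\,\|(W^\dagger)^{-1}\psi'_-\|^2.\tag{20}$$

Let $\xi=\hat b\psi_+$, where $b$ equals $1$ near $x_+$ and is supported where $J=0$. Then $\|\xi-\psi_+\|\to0$ and $\hat J\xi=O(\hbar^\infty)$. The vector $\xi_s=W(s)W(1)^{-1}\xi$ obeys
$$\hbar\,\partial_s(\xi_s-\xi)=(\hat J+Y)(\xi_s-\xi)+(\hat J+Y)\xi,\qquad\xi_1=\xi .$$
Since $\hat J\ge-C\hbar$, this equation is stable when integrated backwards. Equation (19) gives $\|\xi_0-\xi\|=O(\hbar^{1/2})$. Normalizing $\xi_0$ produces a state $\psi'_+=\psi_++o(1)$ with $\|W\psi'_+\|\to1$.

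The operator $e^{sJ_{\max}/\hbar}(W^\dagger)^{-1}$ obeys Eq. (18) with $\hat J+Y$ replaced by $J_{\max}-\hat J-Y^\dagger$. The same argument produces $\psi'_-=\psi_-+o(1)$ with $\|(W^\dagger)^{-1}\psi'_-\|\le2e^{-J_{\max}/\hbar}$. Equation (20) becomes
$$\hbar\ln P_T\le-2S''+4\pi\eta T+o(1).$$
Finally let $S''\to S$, $T\to\infty$ and $\eta T\to0$, sufficiently slowly as $\hbar\to0$. This proves (b).

## VI. Conclusion

We have obtained the exact semiclassical exponent of the transfer probability between two islands of the driven pendulum under arbitrarily weak analytic noise. It is a single classical integral over the separating invariant circles. The coupling chain of Ref. [1] and the instanton action appear as special cases. The lower bound also shows that nothing else gives robust exponential protection: if the separating analytic circles have zero total area, the transfer is not exponentially small.

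The theorem has three limitations. It gives no prefactor, and so does not describe the plateaus and peaks seen at moderate $\hbar$. The lower bound holds for all long times, whereas the upper bound is proved only up to a time $T_0$ whose growth we have not quantified. Finally, the noise is essential to the lower bound. We have not determined the splitting at $\nu=0$, where exact destructive interference can occur, and whether its typical exponent equals $S_\infty$ is left open.
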